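\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Positivity on cycles and vanishing of higher cohomology}
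\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Starting from K\"uronya's paper \cite{Ku}, we ask how much cohomology vanishing can be deduced from linear inequalities between intersection numbers. The outcome is a vanishing theorem of Kawamata--Viehweg--Nadel type on arbitrary smooth varieties, and a Kleiman criterion for partial ampleness on toric varieties. We work over $\CC$. Throughout, $X$ is an irreducible projective variety of dimension $n$, and $0\le q\le n-1$.

A Cartier divisor $L$ is \emph{$q$-ample} if for each coherent sheaf $\mathcal F$ the groups $H^i(X,\mathcal F(mL))$ vanish for $i>q$ and $m\gg0$. This notion comes from Andreotti--Grauert \cite{AG}, and was developed by Demailly--Peternell--Schneider \cite{DPS} and Totaro \cite{To}. It has a numerical description for $q=0$, by Kleiman's theorem, and for $q=n-1$, by \cite{To}. In between, Totaro showed that the obvious guess is wrong: on a toric threefold, $L$ can fail to be $1$-ample even though $-L$ is not pseudo-effective on any surface. Finding a condition in the spirit of Kleiman's criterion is posed as an open problem in \cite[Section 1]{BOP}.

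K\"uronya's approach is geometric. He proves that $L$ is $q$-ample if it is ample on a general complete intersection of very ample divisors $A_1,\dots,A_q$, and he obtains a Kawamata--Viehweg theorem in degrees above $q$ in the same way. His hypothesis implies
\begin{equation}\tag{$*$}
(L\cdot A_1\cdots A_q\cdot V)>0\qquad\text{for all subvarieties $V$ of dimension $q+1$.}
\end{equation}
This condition is much weaker. On a threefold with $q=1$, for instance, it allows $L$ to have negative self-intersection on the members of $|A_1|$. Thus one cannot exploit $(*)$ by restricting to a complete intersection and applying a classical vanishing theorem there. We show that conditions of this kind nevertheless force cohomology to vanish.

On an arbitrary variety we have to include holomorphic forms in the test. Call $L$ \emph{positive against $A_1,\dots,A_q$} if there is an ample $\RR$-divisor $M$ such that
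\[
\int_Z g^*\big((L-M)\cdot A_1\cdots A_q\big)\wedge(\sqrt{-1})^{r^2}\alpha\wedge\bar\alpha\ \ge\ 0
\]
for every $r\ge0$, every morphism $g:Z\to X$ from a smooth projective variety of dimension $q+1+r$, and every holomorphic $r$-form $\alpha$ on $Z$. The inequalities with $r=0$ are a uniform version of $(*)$.

\begin{theoremA}[Theorem~\ref{thm:A}]
Let $X$ be smooth, and let $L$ be a Cartier divisor which is positive against ample divisors $A_1,\dots,A_q$. For every effective $\QQ$-divisor $\Delta\sim_\QQ L$ and $0<\varepsilon\ll1$,
\[
H^i\big(X,\OO_X(K_X+L)\otimes\JJ((1-\varepsilon)\Delta)\big)=0\qquad\text{for } i>q.
\]
In particular, $H^i(X,\OO_X(K_X+L))=0$ for $i>q$ if $(X,\Delta)$ is log canonical.
\end{theoremA}

The closest earlier results are Ramanujam's theorem on $H^1$ \cite{Ra}, and the Kodaira-type theorems of Greb and K\"uronya \cite{GK} for effective divisors with mild singularities. The latter assume $q$-ampleness, which is itself a vanishing statement. Ottem's counterexample to Kodaira vanishing \cite{Ot} shows that effectivity is needed in Theorem A as well; see Example~\ref{eg:flag}.

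On toric varieties neither effectivity nor differential forms are required, and only finitely many inequalities remain.

\begin{theoremB}[Theorem~\ref{thm:B} and Corollary~\ref{cor:fujita}]
Let $X$ be a projective toric variety, $L$ a Cartier divisor, and $A_1,\dots,A_q$ ample divisors. If
\[
(L\cdot A_1\cdots A_q\cdot V)\ge0
\]
for all torus-invariant subvarieties $V$ of dimension $q+1$, then $H^i(X,\OO_X(L))=0$ for $i>q$. If the inequalities are strict, then $L$ is $q$-ample.
\end{theoremB}

For $q=0$ these are Demazure's vanishing theorem and the toric Kleiman criterion. Toric $q$-ample cones were studied in \cite{BOP} through the cohomology of subcomplexes of the fan. Theorem B controls that cohomology by intersection numbers. For $q=1$ it also repairs the guess refuted by Totaro: a divisor on a toric variety is $1$-ample unless $-L\cdot V$ is pseudo-effective for some non-zero effective \emph{$2$-cycle} $V$ (Corollary~\ref{cor:one}).

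The criterion also holds on flag varieties and abelian varieties. It does not hold on all varieties.

\begin{theoremC}[Theorem~\ref{thm:C}]
There is a smooth Fano sixfold carrying a divisor which is positive against an ample divisor $A_1$ but is not $1$-ample.
\end{theoremC}

Our conditions are sufficient and in general not necessary, and we do not obtain a numerical characterization of $q$-ampleness on arbitrary varieties.

Theorems A and B come from one identity, a Bochner formula for cochains on the strata of a normal crossing divisor. Its curvature term consists of the intersection numbers above, and the Hodge--Riemann relations on the strata fix the sign of the remaining term. The scheme of the argument is that of Garland's vanishing theorem for buildings \cite{Ga}, with the Hodge--Riemann relations replacing his eigenvalue bound on links. In degree one it is the classical proof of connectedness by the Hodge index theorem.

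Section 1 introduces the relevant cones and compares them with those of \cite{Ku}. The Bochner formula occupies Section 2. Theorems A, B and C are proved in Sections 3, 4 and 5.

\section{Positivity on cycles and cones of divisors}

Put $c_r=(\sqrt{-1})^{r^2}$. A \emph{test cycle of dimension $k$} on $X$ is a triple $T=(Z,g,\alpha)$, where $Z$ is a smooth projective variety of dimension $k+r$ for some $r\ge0$, $g:Z\to X$ is a morphism, and $\alpha\in H^0(Z,\Omega^r_Z)$. For $L_1,\dots,L_k\in N^1(X)_\RR$ we set
\[
(L_1\cdots L_k\cdot T)=c_r\int_Z g^*(L_1\cdots L_k)\wedge\alpha\wedge\bar\alpha .
\]
If $r=0$, this is intersection with a non-negative multiple of $g_*[Z]$. When $g$ is an inclusion we write $T=(Z,\alpha)$, and we extend the notation additively to disconnected $Z$.

The product of $c_r\alpha\wedge\bar\alpha$ with $k$ K\"ahler forms is non-negative, and it is positive wherever $\alpha\neq0$. This gives the following facts.
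\begin{enumerate}
\item[(P1)] If $L_1,\dots,L_k$ are nef, then $(L_1\cdots L_k\cdot T)\ge0$. The inequality is strict if they are ample, $g$ is an inclusion, and $\alpha\ne0$.
\item[(P2)] If $g^*L_1$ is represented by an effective divisor and $L_2,\dots,L_k$ are nef, then $(L_1\cdots L_k\cdot T)\ge0$.
\end{enumerate}

\begin{defi}
Let $\bA=(A_1,\dots,A_q)$ be a sequence of ample classes. Let $\overline\HH_\bA$ be the set of $L\in N^1(X)_\RR$ with $(L\cdot A_1\cdots A_q\cdot T)\ge0$ for all test cycles $T$ of dimension $q+1$. Define $\overline\KK_\bA$ in the same way, using only test cycles with $r=0$, or equivalently subvarieties of dimension $q+1$. Put
\[
\HH_\bA=\overline\HH_\bA+\Amp(X),\qquad \KK_\bA=\overline\KK_\bA+\Amp(X).
\]
\end{defi}

These are convex cones, and $\HH_\bA\subseteq\KK_\bA$ are open. A class is positive against $A_1,\dots,A_q$ exactly when it lies in $\HH_\bA$.

\begin{rmk}\label{rmk:compare}
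Let the $A_j$ be very ample, and let $\mathcal C_\bA$ be K\"uronya's open cone of classes that are ample on a general $Y=E_1\cap\dots\cap E_q$ with $E_j\in|A_j|$. Then
\[
\mathcal C_\bA\subseteq\HH_\bA\subseteq\KK_\bA .
\]
Indeed, given a test cycle, $g^{-1}(Y)$ is smooth of dimension $r+1$ or empty by Bertini's theorem, and we apply (P1) on it.

The outer cones are usually different. On $(\PP^1)^3$ with $A=(1,1,1)$, the cone $\KK_A$ consists of the classes for which any two coordinates have positive sum. It contains $L=(-2,3,3)$, which is not in $\mathcal C_A$ because $(L^2\cdot A)=-6$.

For $q=n-1$ the three cones coincide. Neumann's example, discussed in \cite[Section 1]{Ku}, therefore shows that a $q$-ample class need not lie in any $\KK_\bA$.
\end{rmk}

Pull-back by a finite morphism $f$ takes $\HH_\bA$ into $\HH_{f^*\bA}$. For other morphisms we need a small perturbation.

\begin{lem}\label{lem:pull}
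Let $f:Y\to X$ be a morphism of projective varieties, $L\in\overline\HH_\bA$, and $H$ an ample class on $Y$. Put $B_j=f^*A_j+\delta H$. Then $f^*L+H\in\HH_\bB$ for all sufficiently small $\delta>0$. The same holds with $\KK$ in place of $\HH$.
\end{lem}

\begin{proof}
We omit $f^*$ from the notation. Choose $c>0$ such that every $L+cA_j$ is nef. We have
\[
B_1\cdots B_q=A_1\cdots A_q+\delta\sum_{j=1}^q H\cdot B_1\cdots B_{j-1}\cdot A_{j+1}\cdots A_q .
\]
Let $T$ be a test cycle of dimension $q+1$ on $Y$. It is also a test cycle on $X$, so $(L\cdot A_1\cdots A_q\cdot T)\ge0$. Using (P1) twice, we get
\begin{align*}
(L\cdot B_1\cdots B_q\cdot T)&\ \ge\ -c\delta\sum_{j=1}^q(H\cdot B_1\cdots B_{j-1}\cdot A_j\cdots A_q\cdot T)\\
&\ \ge\ -qc\delta\,(H\cdot B_1\cdots B_q\cdot T).
\end{align*}
Thus $L+qc\delta H\in\overline\HH_\bB$, and it suffices to take $qc\delta<1$. For $\KK$, use only test cycles with $r=0$.
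\end{proof}

\section{A Bochner formula on the strata of a divisor}

In this section $X$ is smooth. The following statement is the source of both Theorem A and Theorem B. Note that $L$ is allowed to have negative coefficients.

\begin{thm}\label{thm:snc}
Let $L$ be an $\RR$-divisor on $X$ with simple normal crossing support. Let $D$ be the reduced sum of the components that have positive coefficient in $L$.
\begin{enumerate}
\item If the class of $L$ lies in $\KK_\bA$, then the reduced cohomology of the dual complex of $D$, with complex coefficients, vanishes in degrees less than $n-q-1$.
\item If the class of $L$ lies in $\HH_\bA$, then $H^k(X,\OO_X(-D))=0$ for $k<n-q$.
\end{enumerate}
\end{thm}

We first set up notation. Write $D=D_1+\dots+D_s$, and let $L_+=\sum_j a_jD_j$ be the positive part of $L$, so that all $a_j>0$. For $I\subseteq\{1,\dots,s\}$ put
\[
D_I=\bigcap_{j\in I}D_j,\qquad a_I=\prod_{j\in I}a_j,
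\]
with $D_\emptyset=X$ and $a_\emptyset=1$. Each $D_I$ is smooth of pure dimension $n-|I|$, or empty. For $j\in I$ let $\sgn(j,I)=(-1)^{\#\{l\in I\,:\,l<j\}}$. We abbreviate $J\cup\{j\}$ to $Jj$.

For each $r\ge0$ consider the complex
\[
C_r^p=\bigoplus_{|I|=p}H^0(D_I,\Omega^r_{D_I}),\qquad
(\partial\alpha)_K=\sum_{l\in K}\sgn(l,K)\,\alpha_{K\setminus l}|_{D_K}.
\]
Fix $p,r\ge 0$ with $k=p+r\le n-1$, and let $\Theta$ be a product of $n-k-1$ ample classes. For cohomology classes $u,v$ on some $D_I$, of the appropriate degree, write
\[
Q_I(u,v)=c_r\int_{D_I}\Theta\wedge u\wedge\bar v,\qquad Q_I(u)=Q_I(u,u).
\]
Given $\alpha\in C^p_r$ and a set $J$ with $|J|=p-1$, define
\[
\gamma_J=\sum_{j\notin J}\sgn(j,Jj)\,a_j\,\iota_{j*}\alpha_{Jj}\ \in\ H^{r+1,1}(D_J),
\]
where $\iota_{j*}$ is the Gysin map of the inclusion $D_{Jj}\subseteq D_J$.

\begin{prop}\label{prop:bochner}
For every $\alpha\in C^p_r$,
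\[
\sum_{|J|=p-1}a_J\,Q_J(\gamma_J)+\sum_{|K|=p+1}a_K\,Q_K\big((\partial\alpha)_K\big)
=\sum_{|I|=p}a_I\,\big(L_+\cdot\Theta\cdot(D_I,\alpha_I)\big).
\]
The first sum is empty if $p=0$.
\end{prop}

\begin{proof}
We expand both sums on the left into diagonal and off-diagonal terms. By the self-intersection formula, the diagonal terms of the first sum add up to
\[
\sum_{|I|=p}a_I\sum_{j\in I}a_j\,\big(D_j\cdot\Theta\cdot(D_I,\alpha_I)\big).
\]
For $l\notin I$, the divisor $D_l$ cuts out $D_{Il}$ on $D_I$. Hence the diagonal terms of the second sum add up to
\[
\sum_{|I|=p}a_I\sum_{l\notin I}a_l\,\big(D_l\cdot\Theta\cdot(D_I,\alpha_I)\big).
\]
Together these give the right-hand side.

In both sums, the off-diagonal terms are indexed by a set $K$ with $|K|=p+1$ and an ordered pair of distinct elements $j,l\in K$. Put $J=K\setminus\{j,l\}$. The divisors $D_{Jj}$ and $D_{Jl}$ of $D_J$ meet transversally in $D_K$. So the two corresponding terms are $a_KQ_K(\alpha_{Jj}|_{D_K},\alpha_{Jl}|_{D_K})$ multiplied by
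\[
\sgn(j,Jj)\sgn(l,Jl)\qquad\text{and}\qquad\sgn(l,K)\sgn(j,K),
\]
respectively. If $j<l$, then $\sgn(j,K)=\sgn(j,Jj)$ and $\sgn(l,K)=-\sgn(l,Jl)$. The case $l<j$ is symmetric. Thus the two terms cancel.
\end{proof}

To control the first sum we use the mixed Hodge--Riemann relations of Dinh--Nguy\^en \cite{DN}; see also \cite{Ca}. Let $Z$ be a compact K\"ahler manifold of dimension $d$, let $e=d-a-b\ge0$, and let $\omega_0,\dots,\omega_e$ be K\"ahler classes. The relations state that if $\gamma\in H^{a,b}(Z)$ satisfies $\gamma\cdot\omega_0\cdots\omega_e=0$, then
\[
(\sqrt{-1})^{a-b}(-1)^{(a+b)(a+b-1)/2}\int_Z\omega_1\cdots\omega_e\wedge\gamma\wedge\bar\gamma\ \ge\ 0.
\]
For $(a,b)=(r+1,1)$ the constant in front equals $-c_r$. For $r=0$ this is the Hodge index theorem.

\begin{proof}[Proof of Theorem~\ref{thm:snc}]
We claim that
\begin{equation}\label{eq:exact}
H^p(C^\bullet_r)=0\qquad\text{whenever } k=p+r<n-q.
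\end{equation}
Here $r=0$ in case (1), and $r$ is arbitrary in case (2). Fix a very ample divisor $H$ and take $\Theta=A_1\cdots A_q\cdot H^{n-k-1-q}$. By (P1),
\[
\langle\alpha,\beta\rangle=\sum_{|I|=p}a_I\,c_r\int_{D_I}\Theta\cdot H\wedge\alpha_I\wedge\bar\beta_I
\]
is a positive definite Hermitian form on $C^p_r$. If \eqref{eq:exact} fails, there is therefore a non-zero $\alpha\in C_r^p$ which satisfies $\partial\alpha=0$ and is orthogonal to $\partial C^{p-1}_r$. We compare the signs of the two sides of Proposition~\ref{prop:bochner} for this $\alpha$.

Consider the left-hand side. For every $\beta\in C^{p-1}_r$ the projection formula gives
\[
0=\langle\alpha,\partial\beta\rangle=\sum_{|J|=p-1}a_J\,c_r\int_{D_J}\Theta\cdot H\wedge\gamma_J\wedge\bar\beta_J .
\]
Let $d=n-p+1$ be the dimension of $D_J$. The class $\gamma_J\cdot\Theta\cdot H$ lies in $H^{d,d-r}(D_J)$, which is dual to $H^{0,r}(D_J)$. Every element of the latter space has the form $\bar\beta_J$, so $\gamma_J\cdot\Theta\cdot H=0$. The class $\Theta$ has $n-k-1=d-(r+2)$ factors. Hence the Hodge--Riemann relations on the components of $D_J$ give $Q_J(\gamma_J)\le0$. Since $\partial\alpha=0$, the left-hand side is at most zero.

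Now consider the right-hand side, and take $I$ with $\alpha_I\ne0$. Write $L\equiv L_0+M$, where $M$ is ample and $L_0$ lies in $\overline\KK_\bA$ or $\overline\HH_\bA$, according to the case. Then
\[
L_+\equiv(L_+-L)+L_0+M,
\]
and we intersect each summand with $\Theta\cdot(D_I,\alpha_I)$.
\begin{itemize}
\item The divisor $L_+-L$ is effective. It contains no component of $D_I$, because $L$ has simple normal crossing support. Its contribution is non-negative by (P2).
\item Cutting $D_I$ with $n-k-1-q$ general members of $|H|$ gives a smooth variety of dimension $q+1+r$. So the contribution of $L_0$ is non-negative by definition.
\item The contribution of $M$ is positive by (P1).
\end{itemize}
The right-hand side is therefore positive. This contradiction proves \eqref{eq:exact}.

The complex $C_0^\bullet$ is the augmented cochain complex of the dual complex of $D$, shifted by one. This gives (1). For (2), the exact sequence
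\[
0\to\OO_X(-D)\to\OO_X\to\bigoplus_{|I|=1}\OO_{D_I}\to\bigoplus_{|I|=2}\OO_{D_I}\to\cdots
\]
yields a spectral sequence
\[
E_1^{p,r}=\bigoplus_{|I|=p}H^r(D_I,\OO_{D_I})\ \Longrightarrow\ H^{p+r}(X,\OO_X(-D)).
\]
Hodge symmetry is compatible with restriction maps, so the row $E_1^{\bullet,r}$ is the complex conjugate of $C^\bullet_r$. By \eqref{eq:exact}, $E_2^{p,r}=0$ for $p+r<n-q$.
\end{proof}

\section{A Nadel type vanishing for effective divisors}

We pass from reduced normal crossing divisors to arbitrary effective $\QQ$-divisors by the usual resolution and covering arguments.

\begin{thm}\label{thm:A}
Let $X$ be smooth, $L$ a Cartier divisor with class in $\HH_\bA$, and $\Delta\sim_\QQ L$ an effective $\QQ$-divisor. Then for $0<\varepsilon\ll1$,
\[
H^i\big(X,\OO_X(K_X+L)\otimes\JJ((1-\varepsilon)\Delta)\big)=0\qquad\text{for } i>q.
\]
If $(X,\Delta)$ is log canonical, then $H^i(X,\OO_X(K_X+L))=0$ for $i>q$.
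\end{thm}

\begin{proof}
Choose a log resolution $\mu:X'\to X$ of $\Delta$ which is a composition of blow-ups with centres over $\Supp\Delta$. Let $D'$ be the reduced support of $\mu^*\Delta$. There is an effective divisor $F$ supported on $D'$ such that $-F$ is $\mu$-ample.

Write $L\equiv L_0+M$ with $L_0\in\overline\HH_\bA$ and $M$ ample. For small $\eta>0$ the class $\mu^*M-\eta F$ is ample, and $G=\mu^*\Delta-\eta F$ is effective with support $D'$. By Lemma~\ref{lem:pull}, the class of $G$ lies in $\HH_\bB$ for a sequence $\bB$ of $q$ ample classes on $X'$.

Put
\[
L'=\mu^*L-\lfloor(1-\varepsilon)\mu^*\Delta\rfloor,\qquad
\Delta'=\mu^*\Delta-\lfloor(1-\varepsilon)\mu^*\Delta\rfloor .
\]
Then $L'\sim_\QQ\Delta'$. For small $\varepsilon$, the divisor $\Delta'$ has support $D'$ and coefficients in $(0,1]$. By local vanishing \cite[Theorem 9.4.1]{PAG}, the group in the statement equals $H^i(X',\OO_{X'}(K_{X'}+L'))$. By Serre duality, we must show that $H^k(X',\OO_{X'}(-L'))=0$ for $k<n-q$.

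Kawamata's covering lemma \cite[Proposition 4.1.12]{PAG} provides a finite surjection $\pi:Y\to X'$, with $Y$ smooth, such that $\pi^*\Delta'$ is integral and has simple normal crossing support. The class of $\pi^*L'-\pi^*\Delta'$ in the Picard group is torsion. After a further \'etale cover we may therefore assume that $\pi^*L'\sim\pi^*\Delta'$. Let $D$ be the reduced support of $\pi^*D'$. Theorem~\ref{thm:snc}(2), applied to $\pi^*G$, gives
\[
H^k(Y,\OO_Y(-D))=0\qquad\text{for } k<n-q .
\]

Denote the ramification divisor of $\pi$ by $K_{Y/X'}$. We have
\[
0\ \le\ \pi^*\Delta'-D\ \le\ \pi^*D'-D\ \le\ K_{Y/X'} .
\]
Hence there are maps
\[
\OO_{X'}\longrightarrow\pi_*\OO_Y(\pi^*\Delta'-D)\longrightarrow\pi_*\OO_Y(K_{Y/X'})\xrightarrow{\ \mathrm{tr}\ }\OO_{X'},
\]
whose composition is multiplication by $\deg\pi$. Twisting by $-L'$ shows that $\OO_{X'}(-L')$ is a direct summand of $\pi_*\OO_Y(-D)$. This proves the first assertion. If $(X,\Delta)$ is log canonical, then $\JJ((1-\varepsilon)\Delta)=\OO_X$, which gives the second.
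\end{proof}

\begin{eg}\label{eg:flag}
We revisit the example of \cite{Ot}. Let $X\subseteq\PP^2\times\PP^2$ be the flag threefold, with hyperplane classes $H_1,H_2$. They satisfy $H_1H_2=H_1^2+H_2^2$. Take $A=H_1+2H_2$ and $L=2H_1-H_2$. We have
\[
(3H_1-2H_2)\cdot A=7H_1^2,\qquad 5L=3(3H_1-2H_2)+(H_1+H_2),
\]
so $L\in\HH_A$ by (P1). On the other hand $K_X+L=-3H_2$, so $H^2(X,\OO_X(K_X+L))\ne0$. Thus positivity against $A$ alone does not imply Kodaira vanishing. By \cite[Theorem B]{Ku} it also follows that $L$ lies in none of the cones $\mathcal C_{A'}$, whatever very ample $A'$ one takes.
\end{eg}

\section{A Kleiman criterion on toric varieties}

On a smooth toric variety, each weight space in the cohomology of a line bundle is the cohomology of a dual complex. Part (1) of Theorem~\ref{thm:snc} then suffices, and we use it for divisors with coefficients of both signs. Toric varieties are assumed to be normal.

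\begin{thm}\label{thm:B}
Let $X$ be a projective toric variety and $L$ a Cartier divisor. Assume that $(L\cdot A_1\cdots A_q\cdot V)\ge0$ for all invariant subvarieties $V$ of dimension $q+1$. Then $H^i(X,\OO_X(L))=0$ for $i>q$.
\end{thm}

\begin{proof}
Every effective cycle on $X$ degenerates under the torus action to an invariant effective cycle. The hypothesis thus says that $L\in\overline\KK_\bA$.

Let $f:Y\to X$ be a projective toric resolution, with invariant prime divisors $D_\rho$. Toric singularities are rational. By Serre duality it is therefore enough to prove that
\[
H^k(Y,\OO_Y(K_Y-f^*L))=0\qquad\text{for } k<n-q .
\]
Write $f^*L\sim\sum b_\rho D_\rho$, so that $K_Y-f^*L\sim E=-\sum(1+b_\rho)D_\rho$. The cohomology of $\OO_Y(E)$ is a direct sum of weight spaces. Changing the invariant representative of $f^*L$ moves any given weight to zero. So it suffices to treat weight zero for an arbitrary representative.

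By \cite[Theorem 9.1.3]{CLS}, the weight zero part of $H^k(Y,\OO_Y(E))$ is $\widetilde H^{k-1}(\Sigma,\CC)$. Here $\Sigma$ is the simplicial complex of those cones of the fan all of whose rays have negative coefficient in $E$. In other words, $\Sigma$ is the dual complex of
\[
D=\sum_{b_\rho\ge0}D_\rho .
\]

Choose an ample $\QQ$-divisor $H=\sum h_\rho D_\rho$ with $0<h_\rho<1$ for all $\rho$. One obtains it by translating the polytope of an ample divisor until the origin is an interior point, and then scaling down. By Lemma~\ref{lem:pull}, the class of $\sum(b_\rho+h_\rho)D_\rho$ lies in $\KK_\bB$ for a sequence $\bB$ of $q$ ample classes. As the $b_\rho$ are integers, the components with positive coefficient are exactly those of $D$. Theorem~\ref{thm:snc}(1) gives $\widetilde H^{k-1}(\Sigma,\CC)=0$ for $k<n-q$.
\end{proof}

Since the hypothesis is linear in $L$, we obtain a vanishing theorem of Fujita type in which the twist need not be nef.

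\begin{cor}\label{cor:fujita}
Let $X$ be a projective toric variety, and let $L$ be a Cartier divisor with $(L\cdot A_1\cdots A_q\cdot V)>0$ for all invariant subvarieties $V$ of dimension $q+1$. For every coherent sheaf $\mathcal F$ there is an $m_0$ such that
\[
H^i(X,\mathcal F\otimes\OO_X(mL+N))=0
\]
for all $i>q$, all $m\ge m_0$, and all Cartier divisors $N$ with class in $\overline\KK_\bA$. In particular, $L$ is $q$-ample.
\end{cor}

\begin{proof}
Fix an ample divisor $H$ and a resolution $\cdots\to\mathcal E_1\to\mathcal E_0\to\mathcal F\to0$ in which $\mathcal E_l$ is a finite direct sum of copies of $\OO_X(-j_lH)$. There are only finitely many invariant subvarieties. Hence there is an $m_0$ such that $mL-j_lH\in\overline\KK_\bA$ for $m\ge m_0$ and $0\le l\le n$. Adding $N$ preserves this condition. By Theorem~\ref{thm:B}, $H^{i+l}(X,\mathcal E_l(mL+N))=0$ for $i>q$ and $0\le l\le n$. The claim follows by chasing through the resolution.
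\end{proof}

For $q=1$ the auxiliary ample class can be eliminated.

\begin{cor}\label{cor:one}
Let $L$ be a Cartier divisor on a projective toric variety of dimension at least two. If $L$ is not $1$-ample, then there is a non-zero effective invariant $2$-cycle $V$, with real coefficients, such that the curve class $-L\cdot V$ is pseudo-effective.
\end{cor}

\begin{proof}
Let $V_1,\dots,V_t$ be the invariant surfaces. As $A$ runs through the ample cone, the vectors $\big((L\cdot A\cdot V_j)\big)_j$ form a convex cone in $\RR^t$. By Corollary~\ref{cor:fujita}, this cone misses the open positive orthant. A separating hyperplane gives numbers $v_j\ge0$, not all zero, such that $V=\sum v_jV_j$ satisfies $(L\cdot A\cdot V)\le0$ for all ample $A$. By Kleiman's theorem, $-L\cdot V$ is pseudo-effective.
\end{proof}

\begin{eg}
Reducible cycles cannot be avoided here. Following \cite{To}, take $X=\PP(\OO\oplus\OO(1,-1))$ over $\PP^1\times\PP^1$. Let $D_1,D_2$ be the two disjoint invariant sections, and put $L=D_1+D_2$. Since $mL$ is disconnected, $H^1(X,\OO_X(-mL))\neq0$ for all $m\ge1$. By Serre duality, $L$ is not $1$-ample.

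Still, $-L$ is not pseudo-effective on any irreducible surface. On $D_1$ and $D_2$ it has bidegree $\pm(1,-1)$. Every other surface meets $D_1\cup D_2$, because $\OO(1,-1)$ does not become trivial on a finite cover.

The cycle predicted by Corollary~\ref{cor:one} is $V=D_1+D_2$. Indeed, $L\cdot V=(D_1-D_2)^2$ is $-2$ times the class of a fibre.
\end{eg}

On homogeneous varieties the criterion can be read off from the classical index theorems.

\begin{prop}
Let $X$ be a rational homogeneous variety or an abelian variety. Then every Cartier divisor with class in $\KK_\bA$ is $q$-ample. On an abelian variety, conversely, every $q$-ample divisor lies in some $\KK_\bA$.
\end{prop}

\begin{proof}
Let $X=G/P$. As in Corollary~\ref{cor:fujita}, it suffices to show that $H^i(X,\OO_X(L))=0$ for $i>q$ whenever $L\in\overline\KK_\bA$. Let $\lambda$ be the weight of $L$, and let $\rho$ be half the sum of the positive roots. By Lemma~\ref{lem:pull}, the class $L'$ of weight $\lambda+\rho$ on the full flag variety lies in some $\KK_\bB$.

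Suppose $H^i(X,\OO_X(L))\neq0$. By Bott's theorem, $w(\lambda+\rho)$ is strictly dominant for an element $w$ of length $i$ in the Weyl group. Chevalley's formula for the $i$-dimensional Schubert variety $X_w$ reads
\[
L'\cdot X_w=\sum\langle\lambda+\rho,\beta^\vee\rangle\,X_{ws_\beta},
\]
the sum being over the positive roots $\beta$ for which $ws_\beta$ has length $i-1$. For these roots $w\beta<0$, so all coefficients are negative. If $i>q$, then cutting $X_w$ with $i-q-1$ general hyperplanes contradicts $L'\in\KK_\bB$.

Let $X$ be abelian, and diagonalize the Hermitian form of $L$ with respect to a polarization $H$. Let $e$ be the number of non-positive eigenvalues. By Mumford's index theorem \cite[\S16]{Mu}, $L$ is $q$-ample exactly when $e\le q$. Write $H=H_++H_-$, where $H_+$ is the part of $H$ on the positive eigenspaces. The space $N^1(X)_\RR$ consists of the Rosati-symmetric elements of $\operatorname{End}(X)\otimes\RR$, so it contains the spectral projections of $L$. Thus $H_+$ and $H_-$ are nef classes.

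If $e>q$, then $V=H_+^{n-e}H_-^{e-q-1}$ is a limit of effective $(q+1)$-cycles and has positive degree. It satisfies $(L\cdot A_1\cdots A_q\cdot V)\le0$, so $L\notin\KK_\bA$. If $e\le q$, put $A=H_-+\delta H_+$ with $\delta>0$ small. Any $q+1$ eigenvalues of $L$ with respect to $A$ then have positive sum. Hence $(L-\varepsilon A)\wedge A^q$ is a strongly positive form for small $\varepsilon>0$, and $L\in\KK_{(A,\dots,A)}$.
\end{proof}

\section{Failure of the criterion on the universal conic}

Let $X\subseteq\PP^2\times\PP^5$ be the variety of pairs $(x,C)$, where $C$ is a plane conic and $x\in C$. Denote the hyperplane classes of the two factors by $h$ and $\xi$. Then $X$ is a smooth divisor of class $2h+\xi$, and it is Fano because $-K_X=h+5\xi$.

\begin{thm}\label{thm:C}
Let $A=6h+\xi$ and $L=6\xi-5h$. Then $L\in\HH_A$, but $L$ is not $1$-ample.
\end{thm}

\begin{proof}
We first show that
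\begin{equation}\label{eq:nef}
\big((\xi-h)\cdot h\cdot T\big)\ge0
\end{equation}
for every test cycle $T=(Z,g,\alpha)$ of dimension two.

For a line $\ell\subseteq\PP^2$, let $X_\ell\subseteq X$ be its inverse image. The kernel of the evaluation map $H^0(\OO_\ell(2))\otimes\OO_\ell\to\OO_\ell(2)$ is $\OO_\ell(-1)^{\oplus2}$. Restricting the equation of $C$ to $\ell$ therefore defines a map
\[
\OO_{X_\ell}(-\xi)\longrightarrow\OO_{X_\ell}(-h)^{\oplus2},
\]
which vanishes only where $\ell\subseteq C$. So $\xi-h$ is globally generated on $X_\ell$ away from that locus.

Let $d=\dim Z$, and let $C_z$ be the conic of $g(z)$. A conic contains at most two lines. Hence the pairs $(z,\ell)$ with $\ell\subseteq C_z$ form a set of dimension at most $d$. For general $\ell$, the locus $\{z:\ell\subseteq C_z\}$ thus has dimension at most $d-2$. On the other hand, $Z_\ell=g^{-1}(X_\ell)$ is smooth of pure dimension $d-1$, or empty. It follows that $g^*(\xi-h)$ has a non-zero section on every component of $Z_\ell$. Now (P2) on $Z_\ell$ gives \eqref{eq:nef}.

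We have the identities
\[
(7\xi-6h)\cdot A=7\xi^2+36(\xi-h)h,\qquad 13L=11(7\xi-6h)+(\xi+h).
\]
By (P1) and \eqref{eq:nef}, the first shows that $7\xi-6h\in\overline\HH_A$. The second then gives $L\in\HH_A$.

It remains to see that $L$ is not $1$-ample. Put $P=\PP^2\times\PP^5$, and consider the exact sequence
\[
H^2(P,\OO_P(mL-X))\longrightarrow H^2(P,\OO_P(mL))\longrightarrow H^2(X,\OO_X(mL)).
\]
By the K\"unneth formula, the first two spaces have dimensions
\[
\binom{5m+1}{2}\binom{6m+4}{5}\qquad\text{and}\qquad\binom{5m-1}{2}\binom{6m+5}{5}.
\]
The ratio of the second to the first is
\[
\frac{(5m-1)(5m-2)}{(5m+1)\,5m}\cdot\frac{6m+5}{6m}=1+\frac1{30m}+O(m^{-2}).
\]
Hence $H^2(X,\OO_X(mL))\neq0$ for all large $m$.
\end{proof}

\begin{question}
Is every class in $\KK_\bA$ $q$-ample when $q=n-2$, in particular on threefolds? Does Theorem~\ref{thm:A} remain true with $\KK_\bA$ in place of $\HH_\bA$?
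\end{question}

\end{document}
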